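\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dummy]{Remark}

\begin{document}

\title[Valuations of sums involving $\binom{2k}{k}$]{Valuations of sums involving $\binom{2k}{k}$,\\ and conjectures of Zagier and Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture made by Zagier in 1992 on the $3$-adic behaviour of the sums $\sum_{0\le k<n}\binom{2k}{k}$.
The analytic function in his conjecture turns out to be the diagonal of a function of two variables with a symmetry of order three,
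and we express its first two nonzero Taylor coefficients through $3$-adic zeta values.
We also extend to every odd prime $p$ the formula of Strauss, Shallit and Zagier for the exact valuation of those sums.
The case $p=5$ proves a conjecture of Z.-W.~Sun on Fibonacci numbers.
\end{abstract}

\maketitle

\section{Introduction}

It is rare that the exact power of a prime dividing a sum can be given in closed form for every length of the sum.
A well-known instance is the formula
\begin{equation}\label{eq:SSZ}
v_3\biggl(\sum_{0\le k<n}\binom{2k}{k}\biggr)=v_3\biggl(n^2\binom{2n}{n}\biggr),
\end{equation}
where $v_p$ denotes the $p$-adic valuation.
It originated in a problem of Strauss and Shallit, and was proved by Zagier in~\cite{SSZ}.
Zagier showed that the quotient
\[
f(n)=\frac{1}{n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}
\]
extends to an analytic function on $\Z_3$ with values in $-1+3\Z_3$.
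On numerical evidence he conjectured that $f$ is unexpectedly flat at the origin, namely, that
\begin{equation}\label{eq:Zagier}
f(n)\equiv f(n')\pmod{3^{2j+1}}
\qquad\text{if } n\equiv n'\equiv 0\pmod{3^j}.
\end{equation}
He also gave an equivalent form of this conjecture, the $3$-adic identity
\begin{equation}\label{eq:Zagier_series}
\sum_{j=0}^{\infty}\frac{3^j\,j!^2}{(2j+1)!}\,e_2\Bigl(1,\frac12,\ldots,\frac1j\Bigr)=0,
\end{equation}
where $e_r$ stands for the $r$th elementary symmetric function.

Several later papers took Equation~\eqref{eq:SSZ} as their point of departure.
Guo and Zeng~\cite{GZ} studied $q$-analogues.
Sun~\cite{Sun:valuations} proved that $\sum_{0\le k<n}\binom{2k}{k}/m^k$ has $p$-adic valuation at least $v_p(n)$ when the odd prime $p$ divides $m-4$,
and Zhang and Pan~\cite{ZP} sharpened this for $p=3$.
Sun also discovered experimentally an exact analogue of Equation~\eqref{eq:SSZ} for the prime $5$, involving the Fibonacci numbers $F_k$.
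His conjecture, see~\cite{Sun:Fibonacci,Sun:open}, is that
\begin{equation}\label{eq:Sun}
\frac{(-1)^{\lfloor n/5\rfloor-1}}{(2n+1)n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}F_{2k+1}
\equiv 6,\,4,\,1,\,9,\,1\pmod{25}
\end{equation}
according as $n\equiv 0,1,2,3,4\pmod 5$.
We are not aware of earlier proofs of either conjecture.
In this paper we obtain each of them from a more general result.

In Section~\ref{sec:interpolation} we interpolate the polynomial $\sum_{0\le k<n}\binom{2k}{k}x^k$ with respect to $n$,
for $x$ close to $1/4$ in the $p$-adic sense.
We find that a second factor $n$, as in Equation~\eqref{eq:SSZ}, occurs only at values of $x$ that come from roots of unity of $p$-power order.
Those values are irrational when $p>3$, and in Section~\ref{sec:valuations} we sum over all their conjugates.
This produces a linear recurrence sequence of integers $a_m$, of order $(p-1)/2$, which is $(-1)^m$ for $p=3$ and $F_m$ for $p=5$.
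One of the formulas of Theorem~\ref{thm:valuations} is
\[
v_p\biggl(\sum_{0\le k<n}\binom{2k}{k}a_{2k}\biggr)
=v_p\biggl(n\binom{n}{(p-1)/2}\binom{2n}{n}\biggr),
\]
for every odd prime $p$ and every positive integer $n$.

Zagier's conjecture needs a further idea, which is specific to the prime $3$ and is the subject of Section~\ref{sec:symmetry}.
For positive integers $m\equiv n\pmod 3$ we set
\begin{equation}\label{eq:f2_def}
f(m,n)=\frac{1}{mn\binom{m+n}{m}}\sum_{0<j\le m}\leg{j}{3}\binom{m+n}{m-j}.
\end{equation}
According to Theorem~\ref{thm:symmetry}, this is a $3$-adic unit, it depends analytically on $(m,n)$, and it reduces to $f(n)$ when $m=n$.
Most importantly, its analytic extension satisfies
\[
f(m,n)=f(-m-n,m).
\]
This symmetry cannot be seen on the diagonal, or on positive arguments.
It rules out a linear term in $f$, which is what Equation~\eqref{eq:Zagier} asserts.
In Section~\ref{sec:zeta} we use it again to show that
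\[
f(n)=-\frac32\,\zeta_3(2)-\frac{27}{8}\,\zeta_3(4)\,n^2+\cdots,
\]
where $\zeta_3$ is the Kubota--Leopoldt zeta function.
It follows that the modulus in Equation~\eqref{eq:Zagier} is best possible, and that $f(0)$ is irrational.

Section~\ref{sec:numerical} spells out our results for the primes $3$, $5$ and $7$, and contains the deduction of Sun's conjecture.

\section{The polynomial $\sum_{0\le k<n}\binom{2k}{k}x^k$}\label{sec:interpolation}

Throughout the paper $p$ is an odd prime, and $v_p$ is extended to $\C_p$.
All our sums will be expressed through the series
\[
\phi_n(w)=\sum_{j=0}^{\infty}\binom{n-1}{j}\frac{(-w)^j}{2j+1},
\]
whose coefficients are polynomials in $n$.
For a positive integer $n$ it is the polynomial $\int_0^1(1-wu^2)^{n-1}\,du$.
The following identity is not new: equivalent forms were used by Zagier~\cite{SSZ} for $x=1$, and by Sun~\cite{Sun:valuations} in general.
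We include its short proof.

\begin{lemma}\label{lemma:identity}
For every positive integer $n$, in $\Q[x]$ we have
\[
\sum_{0\le k<n}\binom{2k}{k}x^k=\frac{2n}{4^n}\binom{2n}{n}\phi_n(1-4x).
\]
\end{lemma}

\begin{proof}
Let $S$ be the left-hand side.
From $(k+1)\binom{2k+2}{k+1}=(4k+2)\binom{2k}{k}$ we get
$(1-4x)\,dS/dx-2S=-n\binom{2n}{n}x^{n-1}$.
In the variable $w=1-4x$ this reads
\[
2w\frac{dS}{dw}+S=\frac{2n}{4^n}\binom{2n}{n}(1-w)^{n-1},
\]
and it remains to compare the coefficients of $w^j$.
\end{proof}

Since $(2n+1)\binom{n}{j}-2n\binom{n-1}{j}=(2j+1)\binom{n}{j}$, we have the recurrence
\begin{equation}\label{eq:recurrence}
(2n+1)\phi_{n+1}(w)-2n\,\phi_n(w)=(1-w)^n,
\end{equation}
where the right-hand side is the binomial series.
All three series converge when $n\in\Z_p$ and $v_p(w)>0$.
At $n=0$ we find a logarithm,
\begin{equation}\label{eq:phi_0}
\phi_0(s^2)=\frac{1}{2s}\log\frac{1+s}{1-s}
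\qquad\text{for } s\ne 0 \text{ with } v_p(s)>0.
\end{equation}
Lemma~\ref{lemma:identity} accounts for one factor $n$ in Equation~\eqref{eq:SSZ}.
The other is due to the vanishing of this logarithm, as the next result shows.

\begin{theorem}\label{thm:which_x}
Let $x\in\C_p$ satisfy $v_p(1-4x)>0$.
The sequence
\[
\frac{1}{n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}x^k,\qquad n=1,2,\ldots,
\]
is bounded in $\C_p$ if and only if $x=(\zeta+\zeta^{-1})^{-2}$ for some root of unity $\zeta\ne1$ of $p$-power order.
This happens exactly when $\phi_0(1-4x)=0$.
\end{theorem}

\begin{proof}
Put $w=1-4x$.
By Lemma~\ref{lemma:identity} the $n$th term of the sequence is a unit times $\phi_n(w)/n$.
For $j\ge1$ the number
\[
(-1)^j\binom{n-1}{j}-1=\sum_{i=1}^{j}(-1)^i\,\frac{n}{i}\binom{n-1}{i-1}
\]
has valuation at least $v_p(n)-(\log j)/\log p$.
Because $v_p(w)>0$, it follows that $(\phi_n(w)-\phi_0(w))/n$ is bounded.
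Hence our sequence is bounded if and only if $\phi_0(w)=0$.

Write $w=s^2$.
We have $\phi_0(0)=1$, and the kernel of the logarithm on the principal units consists of the roots of unity of $p$-power order.
By Equation~\eqref{eq:phi_0}, the condition $\phi_0(w)=0$ therefore means that $(1+s)/(1-s)=\zeta^2$ with $\zeta$ as in the statement.
This is the same as $s=(\zeta-\zeta^{-1})/(\zeta+\zeta^{-1})$, which gives $x=(1-s^2)/4=(\zeta+\zeta^{-1})^{-2}$.
\end{proof}

To pass from bounds to exact valuations we need analytic dependence on $n$.
If $\OO$ is the ring of integers of a finite extension of $\Q_p$, we write $\OO\langle n\rangle$
for the ring of power series in $n$ over $\OO$ whose coefficients tend to zero, and similarly in two variables.
The valuation of a polynomial or power series is the least valuation of its coefficients, and congruences between series are meant coefficientwise.
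A series in $\Z_p\langle n\rangle$ that vanishes at $n_0\in\Z_p$ is divisible by $n-n_0$ in that ring,
and a series is determined by its values on any dense subset of $\Z_p$ (or of $\Z_p^2$).
If $c\in1+p\Z_p$, then $c^n$ belongs to $1+p\Z_p\langle n\rangle$.

\section{Valuations of sums of the form $\sum_k\binom{2k}{k}a_{2k+m}$}\label{sec:valuations}

Write $p=2d+1$, let $\zeta$ be a primitive $p$th root of unity, and set
\[
\eta_i=\frac{1}{\zeta^i+\zeta^{-i}}\quad\text{for } 1\le i\le d,
\qquad \eta=\eta_1.
\]
Theorem~\ref{thm:which_x} applies to each of the conjugate numbers $x=\eta_i^2$.
We combine all of them, with the weights of a partial fraction decomposition, and define
\[
a_m=\sum_{i=1}^{d}\frac{\eta_i^m}{\prod_{j\ne i}(\eta_i^2-\eta_j^2)}\qquad\text{for } m\in\Z.
\]
Sums of this kind, over all the roots of an auxiliary polynomial, were used by Mattarei and Tauraso~\cite{MT}
to evaluate $\sum_{0\le k<p}\binom{rk}{k}x^k$ modulo $p^2$.

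The number $\eta$ is a cyclotomic unit, and $\eta^{-2}=\zeta^2+\zeta^{-2}+2$.
Hence $\Z[\eta^2]=\Z[\eta^{-2}]$ is the ring of integers of $\Q(\eta)$, see~\cite[Proposition~2.16]{Washington}.
As $p$ is totally ramified, the field $K=\Q_p(\eta)$ has degree $d$ over $\Q_p$, with ring of integers $\OO=\Z_p[\eta^2]$.
Let $\lambda\colon K\to\Q_p$ extract the last coordinate with respect to the basis $1,\eta^2,\ldots,\eta^{2d-2}$.
Then $\lambda(\OO)=\Z_p$, and Lagrange interpolation shows that $a_m=\lambda(\eta^m)$.
In particular, the $a_m$ are integers, and
\begin{equation}\label{eq:initial}
a_{-2}=\pm1,\qquad a_{2i}=0\ \text{ for } 0\le i\le d-2,\qquad a_{2d-2}=1.
\end{equation}
The first of these holds because the minimal polynomial of $\eta^2$ is monic with constant term $\pm1$.

The proof of the following result relies on an estimate for the terms of $\phi_n$, which we defer to Lemma~\ref{lemma:estimate}.

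\begin{theorem}\label{thm:valuations}
Let $p=2d+1$ be an odd prime, and let $m$ be one of the numbers $0,2,\ldots,p-3$, or $m=p-4$.
Set
\[
P_m(n)=\binom{n+m/2}{d}\quad\text{for $m$ even},
\qquad
P_{p-4}(n)=n\prod_{0<i<d}(2n+2i-1).
\]
Then there is $U_m\in\Z_p\langle n\rangle$, congruent modulo $p$ to a constant in $\Z_p^\times$, such that
\[
\sum_{0\le k<n}\binom{2k}{k}a_{2k+m}=\frac{n}{4^n}\binom{2n}{n}P_m(n)\,U_m(n)
\]
for all positive integers $n$.
In particular,
\[
v_p\biggl(\sum_{0\le k<n}\binom{2k}{k}a_{2k+m}\biggr)=v_p\biggl(n\binom{2n}{n}P_m(n)\biggr).
\]
\end{theorem}

\begin{proof}
Put $w=1-4\eta^2=(\zeta-\zeta^{-1})^2\eta^2$, so that $v_p(w)=1/d$, and let
$G(n)=\lambda\bigl(\eta^m\phi_n(w)\bigr)$.
Multiplying the identity of Lemma~\ref{lemma:identity} at $x=\eta^2$ by $\eta^m$, and applying $\lambda$, we obtain
\[
\sum_{0\le k<n}\binom{2k}{k}a_{2k+m}=\frac{2n}{4^n}\binom{2n}{n}G(n).
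\]
By Lemma~\ref{lemma:estimate}, $G$ belongs to $\Z_p\langle n\rangle$, and its reduction modulo $p$ is a polynomial of degree at most $d$.

The polynomial $P_m$ has degree $d$, a unit as leading coefficient, and $d$ distinct roots in $\Z_p$.
It suffices to prove that $G$ vanishes at those roots, and that some value of $G$ is a unit.
Indeed, the first property gives $2G=P_mU_m$ with $U_m\in\Z_p\langle n\rangle$,
a comparison of degrees shows that $U_m$ is constant modulo $p$, and the second property shows that this constant is nonzero.

We have $G(0)=0$ by Theorem~\ref{thm:which_x}.
The binomial series $(1-w)^{1/2}$ converges to the square root of $4\eta^2$ that is a principal unit, which is $2\eta$.
Therefore, Equation~\eqref{eq:recurrence} yields
\begin{equation}\label{eq:G_recurrence}
(2n+1)G(n+1)-2n\,G(n)=2^{2n}a_{2n+m}
\qquad\text{whenever } 2n\in\Z.
\end{equation}

Suppose first that $m=2c$, where $0\le c<d$.
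By Equation~\eqref{eq:initial}, the right-hand side of Equation~\eqref{eq:G_recurrence} vanishes for the integers $n$ with $-c\le n\le d-2-c$.
Starting from $G(0)=0$ and moving in both directions, we find that $G$ vanishes at $-c,\ldots,d-1-c$, which are the roots of $P_m$.
For $n=d-1-c$ we then get $(2n+1)G(n+1)=4^n$, so $G(d-c)$ is a unit.

Now suppose that $m=2d-3$.
The right-hand side vanishes for $n=\frac12-i$ with $0<i<d$, and the coefficient of $G(n+1)$ is zero for $n=-\frac12$.
By induction on $i$ we find $G(\frac12-i)=0$ for $0<i<d$.
Together with $0$, these points are the roots of $P_m$.
For $n=\frac12-d$ we then get $-2n\,G(n)=2^{2n}a_{-2}$, so $G(\frac12-d)$ is a unit.
\end{proof}

\begin{lemma}\label{lemma:estimate}
Let $w\in\OO$ with $v_p(w)=1/d$.
Then the series $\phi_n(w)$ converges in $\OO\langle n\rangle$, and
\[
\phi_n(w)\equiv\sum_{j=0}^{d}\binom{n-1}{j}\frac{(-w)^j}{2j+1}\pmod{p}.
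\]
\end{lemma}

\begin{proof}
Let $s_p(j)$ be the sum of the digits of $j$ in base $p$, and let $b=v_p(2j+1)$.
By Legendre's formula, the $j$th term of $\phi_n(w)$, as a polynomial in $n$, has valuation
\[
\nu_j=\frac{j}{d}-v_p(j!)-b=\frac{j+s_p(j)}{2d}-b.
\]
This tends to infinity with $j$, equals $j/d$ for $j<d$, and equals $0$ for $j=d$.
It remains to show that $\nu_j\ge1$ for $j>d$, that is, $j+s_p(j)\ge 2d(b+1)$.

If $b=0$ this is clear, because $s_p(j)=j$ when $j<p$.
In general, the last $b$ digits of $j$ are all equal to $d$.
If $b=1$ we have $j\ge d+p$ and $s_p(j)\ge d$, whence $j+s_p(j)>4d$.
If $b\ge2$ we have $j\ge d(1+p+\dots+p^{b-1})\ge d(b+2)$ and $s_p(j)\ge db$, which again suffices.
\end{proof}

\begin{rem}
For a single conjugate $x=\eta^2$ the valuation depends on finer properties of $p$.
The number $w=1-4\eta^2$ satisfies $\sum_{j=0}^d\binom{p}{2j+1}w^j=0$, and so $w^d/p\equiv-1\pmod w$.
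Hence Lemma~\ref{lemma:estimate} gives $\phi_n(w)\equiv1-\prod_{i=1}^d(1-n/i)\pmod{w}$.
Both sides vanish at $n=0$, so we may divide by $n$.
Using Eisenstein's congruence $\sum_{i=1}^d1/i\equiv-2q_p(2)\pmod p$, where $q_p(2)=(2^{p-1}-1)/p$, we find
\[
\frac{1}{n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}\eta^{2k}\equiv-4^{1-n}q_p(2)\pmod{w}
\]
for all positive multiples $n$ of $p$.
Thus, this quotient is a unit precisely when $p$ is not a Wieferich prime.
Theorem~\ref{thm:valuations} has no such exceptions.
\end{rem}

\section{A symmetry of order three}\label{sec:symmetry}

In this section and the next we take $p=3$.
We write $\chi(j)=\leg{j}{3}$, fix $s\in\C_3$ with $s^2=-3$, and put $\omega=(-1+s)/2$, so that $\omega^j-\omega^{-j}=s\chi(j)$.

We need only the most elementary case of Coleman's $p$-adic integration~\cite{Coleman}, where both endpoints lie in one residue disc.
Let $\HH$ be the ring of power series in $u$ over $\Q_3$ that converge on the disc $v_3(u)>0$.
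Every $h\in\HH$ has a primitive $H\in\HH$, and we define
\[
\int h\,du=H(s)-H(-s).
\]
The functions
\[
y=-\frac{1+u}{2},\qquad z=-\frac{1-u}{2}
\]
are units of $\HH$ and satisfy $1+y+z=0$.
The pair $(y,z)$ equals $(\omega^2,\omega)$ at $u=s$, and $(\omega,\omega^2)$ at $u=-s$.
Consequently, for integers $m$ and $n$ we have
\begin{equation}\label{eq:exact}
\int d(y^mz^n)=0\qquad\text{if } m\equiv n\pmod 3.
\end{equation}

Now consider the substitution $\rho(u)=(u-3)/(u+1)$.
It permutes the three terms of $1+y+z=0$ cyclically up to scaling, in the sense that
\[
y\circ\rho=z/y,\qquad z\circ\rho=1/y.
\]
The series $\rho$ has integral coefficients and constant term $-3$.
Hence it maps each disc $v_3(u)\ge\varepsilon$ with $0<\varepsilon\le1$ into itself, and $H\circ\rho\in\HH$ for all $H\in\HH$.
Furthermore, $\rho$ fixes both $s$ and $-s$.
By the chain rule we conclude that
\begin{equation}\label{eq:invariance}
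\int (h\circ\rho)\,d\rho=\int h\,du\qquad\text{for all } h\in\HH.
\end{equation}

For integers $m\equiv n\pmod3$, of any sign, we define
\[
I(m,n)=\frac1s\int y^mz^n\Bigl(\frac{dy}{y}-\frac{dz}{z}\Bigr),
\qquad\text{where}\quad
\frac{dy}{y}-\frac{dz}{z}=\frac{2\,du}{1-u^2}=-\frac{dy}{yz}.
\]
This incomplete beta integral is related to the numbers in Equation~\eqref{eq:f2_def} as follows.

\begin{lemma}\label{lemma:beta}
If $m\equiv n\pmod 3$ are positive integers, then $I(m,n)=(m+n)f(m,n)$.
Moreover, $f(n,n)=f(n)$.
\end{lemma}

\begin{proof}
Let $N=m+n-1$.
Since $dz=-dy$, a telescoping sum gives
\[
d\sum_{0\le k<m}\binom{N}{k}y^kz^{N-k}
=-\frac{mn}{m+n}\binom{m+n}{m}y^{m-1}z^{n-1}\,dy.
\]
The monomial $y^kz^{N-k}$ takes the values $\omega^{\pm(N+k)}$ at $u=\pm s$, and so
\[
\frac{mn}{m+n}\binom{m+n}{m}I(m,n)=\sum_{0\le k<m}\chi(N+k)\binom{N}{k}.
\]
For $k=m-j$ we have $\chi(N+k)=\chi(-1-j)=\chi(j)+\chi(j-1)$.
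By Pascal's rule the last sum is therefore $\sum_{0<j\le m}\chi(j)\binom{m+n}{m-j}$, which proves the first assertion.

On the diagonal we have
\[
I(n,n)=\frac{2}{4^ns}\int(1-u^2)^{n-1}\,du=4^{1-n}\phi_n(-3),
\]
and this equals $2nf(n)$ by Lemma~\ref{lemma:identity}.
\end{proof}

The second assertion of the lemma is a known binomial identity, see~\cite{ST}.
We parametrize the pairs $(m,n)\in\Z_3^2$ with $m\equiv n\pmod3$ by
\[
m=\sigma+3\tau,\qquad n=\sigma-3\tau,\qquad\text{with } \sigma,\tau\in\Z_3.
\]

\begin{theorem}\label{thm:symmetry}
The function $f(m,n)$ is given by a series in $-1+3\Z_3\langle\sigma,\tau\rangle$.
This extension satisfies
\[
f(m,n)=f(n,m)=f(-m-n,m)
\]
for all $m,n\in\Z_3$ with $m\equiv n\pmod 3$.
\end{theorem}

\begin{proof}
Define polynomials $g_i\in\Q[\sigma,\tau]$ by
\[
\sum_{i=0}^{\infty}g_iu^i=(1-u^2)^{\sigma-1}(1+u)^{3\tau}(1-u)^{-3\tau}.
\]
For integers $m\equiv n\pmod 3$ this series specializes to $(1+u)^{m-1}(1-u)^{n-1}$.
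Since $(-2)^{m+n}=4^{\sigma}$, termwise integration gives
\begin{equation}\label{eq:I_series}
I(m,n)=4^{1-\sigma}\sum_{j=0}^{\infty}g_{2j}\frac{(-3)^j}{2j+1}.
\end{equation}

We estimate the terms.
The polynomial $\binom{\sigma-1}{h}$ has valuation $-v_3(h!)$, which exceeds $-h/2$ if $h>0$.
At least $\lfloor k/3\rfloor$ of the linear factors in the numerator of $\binom{\pm3\tau}{k}$ are divisible by $3$,
so this polynomial has valuation at least $-v_3(\lfloor k/3\rfloor!)\ge-k/6$.
Now $g_{2j}$ is a signed sum of products $\binom{\sigma-1}{h}\binom{3\tau}{k}\binom{-3\tau}{k'}$ with $2h+k+k'=2j$.
Hence $v_3(g_{2j})>-j/2$ for $j>0$, and so $v_3(3^jg_{2j})\ge\lfloor j/2\rfloor+1$.
For $j\ge2$ we also have $2j+1<3^{\lfloor j/2\rfloor+1}$.
Thus, the terms with $j\ge2$ in Equation~\eqref{eq:I_series} are multiples of $3$, and they tend to zero.
The first two terms add up to $1-g_2=\sigma-18\tau^2$.
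We conclude that $I$ is given by a series in $\Z_3\langle\sigma,\tau\rangle$, with $I\equiv\sigma\pmod3$.

If $m$ is a nonzero multiple of $3$, the integrand of $I(m,-m)$ is $d(y^mz^{-m})/m$, whence $I(m,-m)=0$ by Equation~\eqref{eq:exact}.
Therefore, the series $I$ vanishes identically for $\sigma=0$, and is divisible by $\sigma$.
The quotient $I/(2\sigma)$ is congruent to $1/2\equiv-1$ modulo $3$, and it interpolates $f(m,n)$ by Lemma~\ref{lemma:beta}.
This proves the first assertion, and shows that $I(m,n)=(m+n)f(m,n)$ holds for arguments of any sign.

Replacing $u$ with $-u$ shows that each $g_{2j}$ is even in $\tau$, and so $f(m,n)=f(n,m)$.
Finally, let $m\equiv n\pmod3$ be integers and put $l=-m-n$, noting that $l\equiv m\pmod 3$.
The substitution $\rho$ takes $y^mz^n$ to $y^lz^m$, and $y/z$ to $z$.
Hence Equation~\eqref{eq:invariance} gives
\[
I(m,n)=\frac1s\int y^lz^m\,\frac{dz}{z}.
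\]
On the other hand, Equation~\eqref{eq:exact} gives
\[
0=\frac1s\int y^lz^m\Bigl(l\,\frac{dy}{y}+m\,\frac{dz}{z}\Bigr)
=l\,I(l,m)+\frac{l+m}{s}\int y^lz^m\,\frac{dz}{z}.
\]
Together they show that $l\,I(l,m)=n\,I(m,n)$, that is, $ln\,f(l,m)=ln\,f(m,n)$.
This proves the last identity for integers with $ln\ne0$, and the general case follows by continuity.
\end{proof}

Zagier's conjecture is now within reach.

\begin{cor}\label{cor:Zagier}
The series $f(n)$ belongs to $f(0)+3n^2\Z_3\langle n\rangle$.
Consequently, Equations~\eqref{eq:Zagier} and~\eqref{eq:Zagier_series} hold.
\end{cor}

\begin{proof}
The map $(m,n)\mapsto(-m-n,m)$ is a linear substitution in $\sigma$ and $\tau$ with coefficients in $\Z_3$.
By Theorem~\ref{thm:symmetry} it preserves the series $f(m,n)$, and hence each of its homogeneous components.
If $\alpha m+\beta n$ is the component of degree one, we get $\alpha=\beta-\alpha$ and $\beta=-\alpha$, whence $\alpha=\beta=0$.
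Setting $\tau=0$ gives the first assertion, and Equation~\eqref{eq:Zagier} follows at once.

For a positive integer $n$, write $1+3u^2=4-3(1-u^2)$ in the real integral $\phi_n(-3)=\int_0^1(1+3u^2)^{n-1}\,du$,
and use $\int_0^1(1-u^2)^j\,du=4^jj!^2/(2j+1)!$.
This gives Zagier's expansion
\begin{equation}\label{eq:second_expansion}
2nf(n)=\sum_{j=0}^{\infty}\frac{3^j\,j!^2}{(2j+1)!}\prod_{i=1}^{j}\Bigl(1-\frac{n}{i}\Bigr).
\end{equation}
As a polynomial in $n$, the $j$th term has valuation $j+v_3(j!)-v_3((2j+1)!)$, which tends to infinity.
Hence Equation~\eqref{eq:second_expansion} is an identity of power series, and the coefficient of $n^2$ yields Equation~\eqref{eq:Zagier_series}.
\end{proof}

\section{Taylor coefficients in terms of $3$-adic zeta values}\label{sec:zeta}

The symmetry also lets us compute the quadratic term of $f$ on the line $n=0$, where $f(m,n)$ is much simpler than on the diagonal.
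The answer involves limits of truncated polylogarithms at the primitive sixth roots of unity, namely,
\[
M_k=\lim_{N\to\infty}M_{k,N},
\qquad\text{where}\quad
M_{k,N}=\frac12\sum_{0<i<3^N}\frac{(-1)^i\chi(i)}{i^k},
\]
for any integer $k$.
Grouping the indices $i$, $i+3^N$ and $i+2\cdot3^N$ shows that $M_{k,N+1}\equiv M_{k,N}\pmod{3^N}$ for $N\ge 1$.
Hence the limit exists in $\Z_3$, and
\begin{equation}\label{eq:M_mod_3}
M_k\equiv M_{k,1}\equiv-1\pmod3\qquad\text{for $k$ even}.
\end{equation}

Let $\zeta_3$ be the Kubota--Leopoldt $3$-adic $L$-function of the trivial character.
It is continuous on $\Z_3\setminus\{1\}$, and it satisfies $\zeta_3(-h)=L(-h,\chi)$ for all even $h\ge0$, see~\cite[Theorem~5.11]{Washington}.
The following standard computation relates it to the $M_k$.
We have
\[
\frac12\sum_{0<i<3^N}(-1)^i\chi(i)e^{it}=\frac{1+e^{3^Nt}}{2}\,E(t),
\qquad\text{where}\quad
E(t)=-\frac{e^t+e^{2t}}{1+e^{3t}},
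\]
and so $M_{-h}$ is the coefficient of $t^h/h!$ in $E(t)$, for $h\ge0$.
By the Mellin transform, that coefficient is the value at $r=-h$ of the analytic continuation of
\[
\sum_{i=1}^{\infty}(-1)^i\chi(i)\,i^{-r}=-(1+2^{1-r})L(r,\chi).
\]
Now let the even integer $h\ge 0$ tend $3$-adically to $-k$, where $k$ is even.
Then $i^h$ tends to $i^{-k}$ uniformly for $i$ prime to $3$, and we obtain
\begin{equation}\label{eq:M_zeta}
M_k=-(1+2^{1-k})\,\zeta_3(k)\qquad\text{for $k$ even}.
\end{equation}

\begin{theorem}\label{thm:Taylor}
Up to terms of degree at least three we have
\[
f(m,n)=-\frac32\,\zeta_3(2)-\frac98\,\zeta_3(4)\,(m^2+mn+n^2)+\cdots.
\]
Furthermore, $v_3\bigl(f(n)-f(0)\bigr)=2v_3(n)+1$ for every nonzero $n\in3\Z_3$.
\end{theorem}

\begin{proof}
Set $g(m)=mf(m,0)$ for $m\in3\Z_3$.
If $m$ is a positive multiple of $3$, then $g(m)=I(m,0)$, whose integrand is $y^{m-1}\,dy/(1+y)$.
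Therefore,
\[
g(m)+g(m+3)=\frac1s\int y^{m-1}(1-y+y^2)\,dy=\frac{1}{m+1}+\frac{1}{m+2},
\]
and by continuity the two ends agree for all $m\in3\Z_3$.
The alternating sum of $3^{N-1}$ consecutive instances of this relation is
\[
g(m)+g(m+3^N)=-\sum_{0<i<3^N}\frac{(-1)^i\chi(i)}{i+m}
=2\sum_{k=1}^{\infty}(-1)^kM_{k,N}\,m^{k-1},
\]
where the terms with $3\mid i$ are omitted.
Letting $N$ tend to infinity we find $g(m)=\sum_{k\ge1}(-1)^kM_km^{k-1}$.
Since $g(0)=0$, this gives
\[
f(m,0)=M_2-M_3m+M_4m^2-\cdots.
\]

We already know that $f(m,n)$ has no linear term.
A quadratic form that is invariant under $(m,n)\mapsto(-m-n,m)$ is a multiple of $m^2+mn+n^2$.
Hence $f(m,n)=M_2+M_4(m^2+mn+n^2)+\cdots$, and the first assertion follows from Equation~\eqref{eq:M_zeta}.

The coefficient of $n^2$ in $f(n)$ is thus $3M_4$, which has valuation one by Equation~\eqref{eq:M_mod_3}.
All later coefficients are multiples of $3$ by Corollary~\ref{cor:Zagier}, and the second assertion follows.
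\end{proof}

\begin{rem}
Taking $n=3^j$ and $n'=3^{j+1}$ with $j\ge 1$, we see that the modulus in Equation~\eqref{eq:Zagier} cannot be increased.
Also, Beukers~\cite{Beukers} proved that $\zeta_3(2)$ is irrational.
Hence the limit $f(0)$ of the rational numbers $f(3^j)$ is irrational.
\end{rem}

\section{Numerical applications}\label{sec:numerical}

We begin with $p=3$, where $\eta=-1$ and Theorem~\ref{thm:valuations} recovers Equation~\eqref{eq:SSZ}.
The values $f(3)=1/20$ and $f(9)=217/48620$ differ by $3^3\cdot41/24310$, in agreement with Theorem~\ref{thm:Taylor}.
By Corollary~\ref{cor:Zagier}, the second value shows that
\[
\frac{1}{n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}\equiv23\pmod{243}
\]
for every positive multiple $n$ of $9$.
The coefficients of $n$ and $n^3$ in Equation~\eqref{eq:second_expansion} supply two companions to Equation~\eqref{eq:Zagier_series} in $\Q_3$:
\begin{align*}
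\sum_{j=0}^{\infty}\frac{3^j\,j!^2}{(2j+1)!}\,e_1\Bigl(1,\frac12,\ldots,\frac1j\Bigr)&=3\,\zeta_3(2),\\
\sum_{j=0}^{\infty}\frac{3^j\,j!^2}{(2j+1)!}\,e_3\Bigl(1,\frac12,\ldots,\frac1j\Bigr)&=\frac{27}{4}\,\zeta_3(4).
\end{align*}
Away from the diagonal, Theorem~\ref{thm:symmetry} applied to the pair $(n,(r-1)n)$ gives
\[
v_3\biggl(\sum_{0<j\le n}\leg{j}{3}\binom{rn}{n-j}\biggr)=v_3\biggl(n^2\binom{rn}{n}\biggr)
\]
for all positive integers $n$ and $r$ with $r\equiv2\pmod3$.

Next, let $p=5$.
Then $\eta_1,\eta_2=(1\pm\sqrt5)/2$, and $a_m=F_m$.
Consider the quotient
\[
R(n)=\frac{1}{(2n+1)n^2\binom{2n}{n}}\sum_{0\le k<n}\binom{2k}{k}F_{2k+1}.
\]
By Theorem~\ref{thm:valuations} with $m=1$ we have $(-1)^nR(n)=(-4)^{-n}U_1(n)$,
and the right-hand side is a series in $\Z_5\langle n\rangle$ that is constant modulo $5$.
Consequently,
\begin{equation}\label{eq:R}
(-1)^nR(n)\equiv(-1)^{n'}R(n')\pmod{5^{j+1}}
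\qquad\text{if } n\equiv n'\pmod{5^j}.
\end{equation}
The parity of $n+\lfloor n/5\rfloor$ depends only on $n$ modulo $5$.
Hence the same is true of the residue of $(-1)^{\lfloor n/5\rfloor-1}R(n)$ modulo $25$.
For $n=1,\ldots,5$ these numbers are
\[
-\frac16,\quad-\frac1{24},\quad-\frac1{36},\quad-\frac{59}{2016},\quad\frac{107}{2772},
\]
with residues $4,1,9,1,6$.
This proves Equation~\eqref{eq:Sun}.

Sun further conjectured that, for $a\ge b\ge1$, the residue modulo $5^b$ of
$5^{-2a}\sum_{0\le k<5^a}\binom{2k}{k}F_{2k+1}$ does not depend on $a$.
That number equals $(2n+1)\binom{2n}{n}R(n)$ with $n=5^a$, and each of the three factors has the required property.
For the last factor this is Equation~\eqref{eq:R}.
For the binomial coefficient it follows from $(1+X)^{2\cdot5^a}\equiv(1+X^5)^{2\cdot5^{a-1}}\pmod{5^a}$.
The two remaining cases of Theorem~\ref{thm:valuations} for $p=5$ read
\begin{align*}
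v_5\biggl(\sum_{0\le k<n}\binom{2k}{k}F_{2k}\biggr)&=v_5\biggl(n^2(n-1)\binom{2n}{n}\biggr),\\
v_5\biggl(\sum_{0\le k<n}\binom{2k}{k}F_{2k+2}\biggr)&=v_5\biggl(n^2(n+1)\binom{2n}{n}\biggr).
\end{align*}

Finally, let $p=7$, so that $\eta^3+2\eta^2-\eta-1=0$.
The numbers $b_m=(-1)^ma_m$ satisfy $b_{m+3}=2b_{m+2}+b_{m+1}-b_m$,
and by Equation~\eqref{eq:initial} their values for $m\ge 0$ begin with $0,1,0,1,1,3,6,14,31,70$.
The cases $m=0$ and $m=3$ of Theorem~\ref{thm:valuations} give
\begin{align*}
v_7\biggl(\sum_{0\le k<n}\binom{2k}{k}b_{2k}\biggr)&=v_7\biggl(n^2(n-1)(n-2)\binom{2n}{n}\biggr),\\
v_7\biggl(\sum_{0\le k<n}\binom{2k}{k}b_{2k+3}\biggr)&=v_7\biggl(n^2(2n+1)(2n+3)\binom{2n}{n}\biggr).
\end{align*}
For example, when $n=7$ the last sum equals $8788493=7^2\cdot179357$, and the second factor is prime to $7$.

\end{document}
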